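\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{rema}{Remark}[section]
\newtheorem{cond}{Condition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The Global Landscape of Blind Deconvolution,\\ With and Without a Penalty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study all critical points of the least-squares formulation of blind deconvolution, with a deterministic subspace of dimension $K$, a Gaussian subspace of dimension $N$, and $L$ measurements. With a coherence penalty, the cost function has no spurious local minimizers once $L\gtrsim K\log K+\mu^2N$, where $\mu^2$ bounds the coherence of the filter: every critical point other than the solution is a strict saddle. The result is stable under noise, and it shows that Riemannian steepest descent needs no spectral initialization. Without a penalty the statement is false. In the standard Fourier model, spurious local minimizers exist with high probability up to $L\asymp K\sqrt N/\log L$, and there are $\exp(N/\mathrm{polylog}\,N)$ of them when $K=N$ and $L$ is nearly linear in $N$. They come from the instability of polynomial extrapolation. For the worst admissible subspace and $N\ge\log K$, the number of measurements needed to remove them is of order exactly $KN$.
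\end{abstract}

\section{Introduction}

Blind deconvolution is the task of recovering two signals of length $L$ from their circular convolution. It arises in imaging and communications, and it can be solved only if something is known about the signals. In the model of Ahmed, Recht and Romberg~\cite{ARR}, they lie in known subspaces of dimensions $K$ and $N$. After a discrete Fourier transform (DFT), the data are
\begin{equation}
y=Bh_\sharp\odot\overline{Cm_\sharp}+e=\A(X_\sharp)+e,\qquad \A(X)=\diag(BXC^*),\qquad X_\sharp=h_\sharp m_\sharp^*,
\end{equation}
where $B\in\CC^{L\times K}$ is deterministic, $C\in\CC^{L\times N}$ is Gaussian, and $e$ is noise. The main example is the \emph{Fourier model}, in which $B$ consists of the first $K$ columns of the unitary DFT matrix. It describes a randomly coded message sent through a filter with $K$ taps. The natural estimator minimizes
\begin{equation}
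f(X)=\|\A(X)-y\|_2^2
\end{equation}
over the manifold $\M$ of complex $K\times N$ matrices of rank one.

The first guarantee, in~\cite{ARR}, concerns a convex relaxation and needs about $(K+\mu^2N)\log^3L$ measurements, where $\mu^2$ is a coherence parameter. Li, Ling, Strohmer and Wei~\cite{LLSW} added a penalty to $f$ and proved that gradient descent converges from a spectral initialization when $L\gtrsim\mu^2(K+N)\log^2L$. Huang and Hand~\cite{HH} treated $\M$ as a quotient manifold, simplified the penalty, and obtained the same guarantee for Riemannian steepest descent. They also showed that the Hessian at $X_\sharp$ is well conditioned, and asked about the size of the neighborhood in which $X_\sharp$ is the only minimizer. Ma, Wang, Chi and Chen~\cite{MWCC} proved that spectrally initialized gradient descent needs no penalty when $K=N$ and $L\gtrsim\mu^2K\log^9L$. Their trajectory analysis was extended to noisy data in~\cite{CFWY} and to a random initialization in~\cite{DS}.

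These nonconvex results control a neighborhood of the solution or a single trajectory. They do not say whether the cost function has other local minimizers, which is what one must know in order to trust a general optimization method. Such global results exist for phase retrieval~\cite{SQW} and penalized matrix completion~\cite{GLM,GJZ}, and there are landscape results for sparse deconvolution models~\cite{ZKW,LB}. For the subspace model, the closest work we know is that of D\'iaz~\cite{Diaz}. It treats an $\ell_1$ loss with \emph{both} matrices Gaussian and locates the stationary points in a bounded set approximately, without excluding spurious minimizers. A deterministic $B$ creates a further difficulty: at nearly linear sample sizes, $\A$ can be far from an isometry on rank-one matrices.

In this paper we answer the global question for both cost functions, and the two answers are opposite.
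\begin{itemize}
\item With the penalty of~\cite{HH}, suitably weighted, there are no spurious local minimizers once $L\gtrsim K\log K+\mu^2N$ (Theorem~\ref{th:main}). This is fewer measurements than any of the guarantees above requires. In the Fourier model the weight used in~\cite{HH} also works, at the price of logarithmic factors (Theorem~\ref{th:stiff}).
\item Without a penalty, the Fourier model has exponentially many spurious local minimizers, even with no noise and a perfectly incoherent filter (Theorem~\ref{th:fourier}). They are present at sample sizes covered by~\cite{MWCC}. The implicit regularization found there is therefore a property of the trajectory, which the landscape does not share.
\item Over all matrices $B$ allowed in~\cite{HH}, the unpenalized function needs order $KN$ measurements to be free of spurious minimizers (Theorem~\ref{th:worst}). This is the number of unknowns in the problem with no rank constraint.
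\end{itemize}
The use of a row penalty to obtain a global result is an idea from matrix completion~\cite{GLM,GJZ}; see also~\cite{SL}. Our positive results rest on an isometry property that holds for \emph{all} filters once their spectra are clipped. The negative results rest on the fact that a polynomial bounded on a set of equispaced points can be huge off that set. This is the effect behind Runge's phenomenon~\cite{CR,PTK}.

We use the following notation. The rows of $B$ are $b_l^*$, its range is $U$, and $\A^*(z)=B^*\diag(z)C$. We put
\[
u_h=\sqrt L\,Bh,\qquad v_m=\overline{Cm},\qquad u_\sharp=u_{h_\sharp},\qquad v_\sharp=v_{m_\sharp}.
\]
Products and moduli of vectors in $\CC^L$ are entrywise. The symbol $\|\cdot\|_2$ is the Euclidean or spectral norm. Without a subscript, $\ip{z}{z'}=z^*z'/L$ and $\|z\|=\|z\|_2/\sqrt L$ are normalized, so that $\|u_h\|=\|h\|_2$ and $\|u_hv_m\|=\|\A(hm^*)\|_2$. The letter $c$ is a positive absolute constant that may change from line to line, and $c_0,c_1,\dots$ are fixed ones.

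Section~\ref{s:problem} describes the model and the geometry, and Section~\ref{s:results} states the results. Section~\ref{s:spurious} constructs the spurious minimizers, and Section~\ref{s:conclusion} concludes. The results on the penalized function are proved in the appendices.

\section{Problem Statement}\label{s:problem}

We work under the assumptions of~\cite{HH}:
\begin{itemize}
\item $B^*B=I_K$ and $\|b_l\|_2^2\le\phi K/L$ for all $l$ (in the Fourier model, $\phi=1$);
\item the entries of $C$ are independent standard complex Gaussians, and $m_\sharp\ne0$ is fixed.
\end{itemize}
Let $d_*=\|X_\sharp\|_F$ and $\mu_h=\sqrt L\|Bh_\sharp\|_\infty/\|h_\sharp\|_2$. Given $\mu\ge\mu_h$, an estimate $d\in[0.9d_*,1.1d_*]$ and a weight $\rho$, the penalized cost function is
\begin{equation}\label{e:cost}
\tilde f=f+G,\qquad G(X)=\rho\sum_{l=1}^LG_0\left(\frac{L\|b_l^*X\|_2^2}{8d^2\mu^2}\right),\qquad G_0(t)=(t-1)_+^p .
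\end{equation}
We allow $p=2$, as in~\cite{HH}, and $p=3$, which makes $\tilde f$ twice continuously differentiable. For $p=2$ we set $G_0''(1)=2$. Our reference weight is
\[
\rho_0=8d^2\mu^2/L,
\]
which is smaller than the weight $\rho\approx d^2+2.5\|e\|_2^2$ of~\cite{HH}.

The manifold $\M$ is the quotient of the set of pairs of nonzero vectors $(h,m)$ by the scalings that preserve $X=hm^*$. We use the metric and retraction of~\cite{HH}:
\[
\|\eta\|_g^2=\|\eta_h\|_2^2\|m\|_2^2+\|\eta_m\|_2^2\|h\|_2^2,\qquad R_X(\eta)=(h+\eta_h)(m+\eta_m)^* .
\]
Tangent vectors are represented by \emph{horizontal} pairs $\eta=(\eta_h,\eta_m)$, those orthogonal to the scaling directions. The orthogonal projection of a pair $\zeta$ onto the horizontal space is
\begin{equation}\label{e:proj}
(\zeta_h+\Lambda h,\ \zeta_m-\bar\Lambda m),\qquad \Lambda=\frac12\left(\frac{\zeta_m^*m}{\|m\|_2^2}-\frac{h^*\zeta_h}{\|h\|_2^2}\right).
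\end{equation}
The derivative of $\tilde f(hm^*)$ along any pair $\zeta$ is at most $\|\grad\tilde f(X)\|_g\|\zeta\|_g$ in modulus.

A critical point $X$ is a \emph{strict saddle} if there are a horizontal $\eta$ and $\lambda>0$ such that $\tilde f(R_X(\tau\eta))\le\tilde f(X)-\lambda\tau^2$ for all small real $\tau$. Where the Hessian exists, this means that it has a negative eigenvalue. When $e=0$, a local minimizer is \emph{spurious} if its cost is positive.

\section{Optimization Landscape and Theoretical Results}\label{s:results}

\subsection{The Penalized Cost Function}

Define $\gamma(X)=\|\grad\tilde f(X)\|_g+2\|\A^*(e)\|_2$. The first theorem says that, at every point of $\M$, either $\gamma$ controls the error or there is a direction of strong negative curvature.

\begin{theo}\label{th:main}
There is an absolute constant $c_0$ with the following property. Let $\mu\ge1$ and
\begin{equation}\label{e:sample}
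L\ge c_0\left(\phi K\log(2K)+\mu^2N\right).
\end{equation}
With probability at least $1-\exp(-L/(c_0\phi K))-\exp(-L/(c_0\mu^2))$, the following hold simultaneously for all $h_\sharp$ with $\mu_h\le\mu$, all $e$, all admissible $d$ and $p$, and all $\rho\ge\rho_0$.
\begin{enumerate}
\item[(a)] Every $X\in\M$ with $\|X\|_F>d_*/100$ satisfies
\begin{equation}\label{e:error}
\|X-X_\sharp\|_F^2+\|\A(X-X_\sharp)\|_2^2+G(X)\le c_0\,\gamma(X)^2 .
\end{equation}
\item[(b)] If $\rho\le1000\rho_0$, then at every $X\in\M$ that violates~\eqref{e:error} there is a horizontal $\eta$ with $\|\eta\|_g=1$ such that, for all small real $\tau$,
\begin{equation}\label{e:curv}
\tilde f(R_X(\tau\eta))\le\tilde f(X)+\tau\,g(\grad\tilde f(X),\eta)-\frac{d_*}{3\|X\|_F}\,\tau^2 .
\end{equation}
\end{enumerate}
In particular, if $e=0$ and $\rho_0\le\rho\le1000\rho_0$, then $X_\sharp$ is the only local minimizer of $\tilde f$, and every other critical point is a strict saddle.
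\end{theo}

With noise, and for the same weights, every local minimizer lies within $2\sqrt{c_0}\|\A^*(e)\|_2$ of $X_\sharp$. This is the order of the error obtained in~\cite{LLSW,HH} from a spectral initialization. For $e=0$, part~(a) also gives a dimension-free answer, among incoherent points, to the question of~\cite{HH}. On the whole region where $G$ vanishes, $f$ itself has no critical point of norm above $d_*/100$ except $X_\sharp$.

\begin{rema}
Both terms in~\eqref{e:sample} are needed. Let the columns of $B$ be the normalized indicators of $K$ disjoint blocks of equal size, so that $\phi=1$. If $Bh_\sharp$ is flat on a support of size $L/\mu^2<N$, then $m_\sharp$ is not identifiable. If $L=o(K\log K)$, then with high probability $Cm_\sharp$ is uniformly $o(\|m_\sharp\|_2)$ on some block. The noiseless Hessian at $X_\sharp$ then has an eigenvalue $o(1)$, which contradicts~\eqref{e:error}.
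\end{rema}

In the Fourier model much larger weights are allowed. For $p=2$, the next theorem covers the cost function of~\cite{HH} without modification.

\begin{theo}\label{th:stiff}
In the Fourier model, let $\rho_0\le\rho\le Ld^2$ and $L\ge c(K+\mu^2N)\log^5L$ with $L\ge2$. With probability at least $1-1/L$, every critical point $X$ of $\tilde f$ is a strict saddle or satisfies $\|X-X_\sharp\|_F\le c\log(L)\|\A^*(e)\|_2$.
\end{theo}

\subsection{Convergence Analysis}

The Riemannian steepest descent method of~\cite{HH} is the iteration $X_{k+1}=R_{X_k}(-\alpha\grad\tilde f(X_k))$.

\begin{coro}\label{co:descent}
Let $e=0$ and $\rho\ge\rho_0$, fix $0<\nu<\|y\|_2^2$, and put $\Sigma=\{X\in\M:\tilde f(X)<\nu\}$. On the event of Theorem~\ref{th:main}, the following hold for every sufficiently small step size $\alpha$.
\begin{enumerate}
\item[(a)] If $\nu\le0.9\|y\|_2^2$, then $X_k\to X_\sharp$ linearly for every $X_0\in\Sigma$.
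\item[(b)] If $p=3$ and $\rho\le1000\rho_0$, then $X_k\to X_\sharp$ for almost every $X_0\in\Sigma$, eventually at a linear rate.
\end{enumerate}
\end{coro}

Every $X$ with $y^*\A(X)\ne0$ has a scalar multiple whose cost is below $\|y\|_2^2$. A rescaled random point can therefore replace the spectral initialization. The proof also shows that $d=\|y\|_2$ is admissible when $e=0$. We do not bound the time spent near saddles in~(b).

\subsection{The Unpenalized Cost Function}

In this subsection and in Section~\ref{s:spurious}, we assume $e=0$, $K,N\ge2$ and $L\ge2(K+N)$. We use the mild condition
\begin{equation}\label{e:nonzero}
\min_l\sqrt L\,|b_l^*h_\sharp|\ge\|h_\sharp\|_2/L .
\end{equation}
It holds whenever $\mu_h=1$. In the Fourier model it holds with probability at least $1-1/L$ for a complex Gaussian $h_\sharp$.

\begin{theo}\label{th:fourier}
In the Fourier model, let $h_\sharp$ satisfy~\eqref{e:nonzero}, and put
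\[
n=\left\lceil\left(\frac{22L\log_2L}{K}\right)^2\right\rceil,\qquad J=\left\lfloor\frac{N-1}{n}\right\rfloor .
\]
If $J\ge1$, then with probability at least $1-c/L$ the function $f$ has at least $2^{J-2}$ spurious local minimizers $X=hm^*$ on $\M$, each satisfying
\begin{equation}\label{e:far}
\frac{|m^*m_\sharp|}{\|m\|_2\|m_\sharp\|_2}\le c\sqrt{\frac{\log L}{N}},\qquad \|X\|_F\ge L^7d_* .
\end{equation}
\end{theo}

The hypothesis $J\ge1$ holds when $L\log L$ is at most a small multiple of $K\sqrt N$, and then $J\asymp K^2N/(L\log L)^2$. These minimizers are almost uncorrelated with the message. Their norm is very large, which is why they do not conflict with the trajectory results of~\cite{MWCC,DS}. They are also local minimizers of $f(hm^*)$ in the variables $(h,m)$.

\begin{theo}\label{th:worst}
\begin{enumerate}
\item[(a)] If $L\le K(N-1)$, then there are a matrix $B$ with $\phi=7$ and a vector $h_\sharp$ with $\mu_h=1$ for which $f$ has a spurious local minimizer with probability at least $1-c/L$.
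\item[(b)] If $L\ge c_0\phi K(N+\log(2K))$, then for every $B$, with probability at least $1-2\exp(-L/(c_0\phi K))$, and for every $h_\sharp$, all critical points of $f$ other than $X_\sharp$ are strict saddles.
\end{enumerate}
\end{theo}

\section{Construction of Spurious Local Minimizers}\label{s:spurious}

Choose a set $S$ of $N-1$ frequencies, and let $m$ be the message, unique up to scale, whose spectrum vanishes on $S$. Fit the filter to the remaining data by linear least squares. If extrapolation to $S$ is unstable, the fitted filter is huge on $S$. A tiny correction of $m$ then fits the data on $S$ exactly, while any appreciable change in the direction of $m$ is very costly. We now turn this into a proof.

\subsection{Unstable Sets}

Let $S\subset\{1,\dots,L\}$ have $N-1$ elements and complement $E$. Subscripts $S$ and $E$ denote restriction to these rows. We call $S$ \emph{unstable} if $u\mapsto u_E$ is injective on $U$ and, for each $l\in S$, some nonzero $u\in U$ satisfies $|u_l|\ge L^{20}\|u_E\|_2$.

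\begin{lemm}\label{le:trap}
Let $S$ be unstable and let $h_\sharp$ satisfy~\eqref{e:nonzero}. With probability at least $1-c/L$, the function $f$ has a spurious local minimizer $hm^*$ that satisfies~\eqref{e:far} and $\min_{l\in S}|b_l^*h|>\max_{l\in E}|b_l^*h|$.
\end{lemm}

\begin{proof}
Normalize $\|h_\sharp\|_2=\|m_\sharp\|_2=1$. Put $\Gamma=\bar C$, $x=\bar m$ and $Y=u_\sharp v_\sharp$, so that $Lf(hm^*)=\|u_h\odot\Gamma x-Y\|_2^2$. We eliminate $x$, as in variable projection, by setting
\[
\Psi(u)=\min_x\|u\odot\Gamma x-Y\|_2^2 .
\]
This function is invariant under nonzero scalings of $u$.

\emph{Step 1: the random event.} Let $x_*$ be a unit vector spanning $\ker\Gamma_S$, and put $v_*=\Gamma x_*$ and $\beta=|x_*^*\bar m_\sharp|$. With probability at least $1-c/L$,
\begin{equation}\label{e:event}
\|\Gamma\|_2,\ \|\Gamma_S^\dagger\|_2,\ \|Y\|_2\le L,\qquad \min_{l\in E}|(v_*)_l|\ge\frac1L,\qquad \beta^2\le\min\left(1-\frac1L,\frac{\log L}{N-1}\right).
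\end{equation}
The first three bounds follow by Markov's inequality from $\EE\|\Gamma\|_2^2\le cL$, $\EE\|Y\|_2^2=L$ and the complex Wishart identity $\EE\|\Gamma_S^\dagger\|_F^2=N-1$. The others hold because $(v_*)_E$ is standard Gaussian and $\mathbb P(\beta^2>t)=(1-t)^{N-1}$.

The map $z(u)=(uv_*)_E$ is a linear bijection from $U$ onto a $K$-dimensional subspace $W\subset\CC^E$. For $l\in S$, let $\zeta_l\in W$ be the vector with $u_l=\zeta_l^*z(u)$ for all $u\in U$. Since $\|z(u)\|_2\le L\|u_E\|_2$, instability gives $\|\zeta_l\|_2\ge L^{19}$. Since $|E|>K$, we can also choose a nonzero $\zeta_0\perp W$. These vectors depend only on $\Gamma_S$ and $v_*$.

Given $\Gamma_S$ and $v_*$, the vector $Y_E$ is complex Gaussian with covariance $(1-\beta^2)\diag(|u_\sharp|_E^2)$. When $1-\beta^2\ge1/L$, this is at least $L^{-3}I$ by~\eqref{e:nonzero}. Put $\varrho=L^{-3}$. Outside a further event of probability at most $4N\varrho^2L^3\le4L^{-2}$, we therefore have
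\begin{equation}\label{e:anti}
|\zeta_l^*Y_E|\ge2\varrho\|\zeta_l\|_2\qquad\text{for all }l\in S\cup\{0\}.
\end{equation}

\emph{Step 2: the region.} Let $z_*$ be the orthogonal projection of $Y_E$ onto $W$. By~\eqref{e:anti}, $\|z_*\|_2\ge2\varrho$ and $\|Y_E-z_*\|_2\ge2\varrho$. Consider the closed ball of complex dimension $K-1$
\[
\mathcal D=\{u\in U:\ z(u)=z_*+\xi,\ \xi\in W,\ \xi\perp z_*,\ \|\xi\|_2\le\varrho\}.
\]
For $u\in\mathcal D$ we have $\|z(u)\|_2\le2L$, and~\eqref{e:event} and~\eqref{e:anti} give
\begin{equation}\label{e:gap}
|u_l|\ge\varrho\|\zeta_l\|_2\ge L^{16}\quad(l\in S),\qquad |u_l|\le2L^2\quad(l\in E).
\end{equation}
On $\mathcal D$ define
\[
\Psi_0(u)=\min_{t\in\CC}\|tz(u)-Y_E\|_2^2=\|Y_E\|_2^2-\frac{\|z_*\|_2^4}{\|z_*\|_2^2+\|\xi\|_2^2}.
\]
Then $\Psi_0\ge4\varrho^2$, and its value for $\|\xi\|_2=\varrho$ exceeds its value at the center by at least $\varrho^2/2$.

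\emph{Step 3: comparison of $\Psi$ and $\Psi_0$.} Fix $u\in\mathcal D$. Every $x$ has a unique representation $x=tx_*+\Gamma_S^\dagger\diag(u_S)^{-1}\sigma$ with $t\in\CC$ and $\sigma\in\CC^S$. In these coordinates,
\[
(u\odot\Gamma x)_S=\sigma,\qquad (u\odot\Gamma x)_E=tz(u)+M\sigma,\qquad M=\diag(u_E)\Gamma_E\Gamma_S^\dagger\diag(u_S)^{-1},
\]
and $\|M\|_2\le2L^{-12}$. In particular $\diag(u)\Gamma$ has full column rank, so $\Psi$ is continuous on $\mathcal D$. The choice $\sigma=Y_S$ gives $\sqrt\Psi\le\sqrt{\Psi_0}+2L^{-11}$. At the optimal $x$, the vector $u\odot\Gamma x$ is an orthogonal projection of $Y$. Hence $\|\sigma\|_2\le L$ there, and $\sqrt\Psi\ge\sqrt{\Psi_0}-2L^{-11}$. Both square roots are at most $L$, so
\[
|\Psi-\Psi_0|\le4L^{-10}\le\varrho^2/8\qquad\text{on }\mathcal D .
\]

\emph{Step 4: the minimizer.} By Steps 2 and 3, $\Psi$ is positive on $\mathcal D$, and its boundary values exceed its value at the center by at least $\varrho^2/4$. It attains its minimum at an interior point $\hat u=u_{\hat h}$. Let $\hat x$ be the corresponding optimal $x$, with coordinates $(t,\sigma)$. We have
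\[
\|Y_E\|_2^2-2L\|tz(\hat u)+M\sigma\|_2\le\Psi(\hat u)\le\|Y_E\|_2^2-3\varrho^2,
\]
which gives $|t|\ge L^{-8}/2$. The component of $\hat x$ orthogonal to $x_*$ has norm at most $L^{-14}$. Let $\hat m$ be the conjugate of $\hat x$, and let $\hat X=\hat h\hat m^*\in\M$. The correlation in~\eqref{e:far} is at most $\beta+2L^{-6}$, and $\|\hat X\|_F\ge L^{-1/2}L^{16}|t|\ge L^7$.

The matrices $hm^*$ for which $u_h$ is a multiple of an interior point of $\mathcal D$ form an open subset of $\M$. On this set, $Lf(hm^*)\ge\Psi(u_h)\ge\Psi(\hat u)=Lf(\hat X)>0$. Thus $\hat X$ is a spurious local minimizer. The last claim follows from~\eqref{e:gap}.
\end{proof}

The proof also shows that the minimizer is enclosed by a barrier. Along any path in $\M$ from $\hat X$ to $X_\sharp$, the cost must rise by at least $L^{-7}d_*^2/4$.

\subsection{The Fourier Model}

\begin{proof}[Proof of Theorem~\ref{th:fourier}]
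Here $U$ consists of the polynomials of degree less than $K$, evaluated at the $L$-th roots of unity. Restriction to any $K$ or more points is injective.

Consider an arc of $j$ consecutive roots, where $n\le j\le N-1$. After a rotation, its points have angles $|\omega|\le\omega_-=\pi(j-1)/L$, and all other roots have $\omega_+=\pi(j+1)/L\le|\omega|\le\pi$. Take the Dolph--Chebyshev window~\cite{Dolph}
\[
u(\omega)=\exp\left(\frac{\mathrm i(K-1)\omega}{2}\right)T_{K-1}\left(\frac{\cos(\omega/2)}{\cos(\omega_+/2)}\right),
\]
where $T_{K-1}$ is the Chebyshev polynomial. By parity, $u$ is a polynomial of degree $K-1$ in $\exp(\mathrm i\omega)$. At the roots outside the arc, $|u|\le1$. On the arc, the argument of $T_{K-1}$ is at least $1+2n/L^2$, because
\[
\cos\frac{\omega_-}2-\cos\frac{\omega_+}2=2\sin\frac{\pi j}{2L}\sin\frac{\pi}{2L}\ge\frac{2j}{L^2}.
\]
Since $T_k(1+t)\ge\frac12(1+\sqrt{2t})^k$ for $t\ge0$, and $1+t\ge2^t$ on $[0,1]$, every point of the arc satisfies
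\[
|u|\ge\tfrac12\left(1+2\sqrt n/L\right)^{K-1}\ge\tfrac12\,2^{K\sqrt n/L}\ge\tfrac12L^{22}\ge L^{20}\sqrt L .
\]
Hence every set of size $N-1$ that is a union of arcs of length at least $n$ is unstable.

Write $N-1=Jn+r$ and fix one arc of length $n+r$. As $L\ge2N$, its complement contains $2J-1$ disjoint arcs of length $n$. Adding any $J-1$ of them to the fixed arc gives $\binom{2J-1}{J-1}\ge2^{J-1}$ unstable sets. By Markov's inequality, with probability at least $1-c/L$ the conclusion of Lemma~\ref{le:trap} holds for at least half of them. The minimizers are distinct, since $S$ indexes the $N-1$ largest entries of $|Bh|$.
\end{proof}

\subsection{General Subspaces}

\begin{proof}[Proof of Theorem~\ref{th:worst}]
(a) Let $U'$ be the span of the first $K-1$ DFT columns, and let $P$ be the orthogonal projector onto it. Fix $S$ of size $N-1$. Over the $L$ modulations $\varphi_l=1_S(l)\exp(2\pi\mathrm ijl/L)$, the mean of $\|P\varphi\|_2^2$ is $|S|(K-1)/L$. Choose one with $\|P\varphi\|_2^2\le|S|/2$. Then
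\[
\|\varphi-P\varphi\|_2^2\ge|S|/2,\qquad |(\varphi-P\varphi)_l|^2\le2+2(K/L)\|P\varphi\|_2^2\le2+K|S|/L .
\]
The diagonal entries of the projector onto $U'+\CC\varphi$ are thus less than $3K/L+4/|S|\le7K/L$.

Take $\varphi'$ supported on $E$ such that $\varphi'_E$ is not the restriction of an element of $U'$, and put $U=U'+\CC(\varphi+\varepsilon\varphi')$. For small $\varepsilon>0$, an orthonormal basis $B$ of $U$ is admissible with $\phi=7$, and $S$ is unstable. The constant vector lies in $U$, which gives an $h_\sharp$ with $\mu_h=1$. Now apply Lemma~\ref{le:trap}.

(b) Apply Theorem~\ref{th:main} with $\mu^2=\phi K$, $d=d_*$ and $\rho=\rho_0$. Every $h_\sharp$ has $\mu_h\le\mu$, and $G$ vanishes on $\{\|X\|_F^2\le8d_*^2\}$. For this $\mu$ the clipping in Condition~\ref{c:clip} below has no effect, so $0.9\|X\|_F\le\|\A(X)\|_2\le1.1\|X\|_F$ on $\M$. At a critical point of $f$ the radial derivative vanishes, which gives $\|\A(X)\|_2\le\|y\|_2$ and hence $\|X\|_F\le2d_*$. So $f=\tilde f$ near every critical point of $f$.
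\end{proof}

\section{Conclusion}\label{s:conclusion}

With a coherence penalty, blind deconvolution has no spurious local minimizers once $L\gtrsim K\log K+\mu^2N$. Without a penalty, the same property requires order $KN$ measurements for the worst subspace, and at least order $K\sqrt N/\log L$ in the Fourier model. Two questions remain open. We do not know where the threshold for the Fourier model lies between these two values. We also do not know whether $f$ has spurious minimizers of norm $O(d_*)$, or whether a penalty on the norm alone could replace the penalty on coherence.

\appendix

\section{Two Conditions and the Proof of Theorem~\ref{th:main}}\label{s:A}

By scaling, assume $\|h_\sharp\|_2=\|m_\sharp\|_2=d_*=1$, so that $\|u_\sharp\|_\infty\le\mu$. Let $0<\delta\le10^{-3}$ and $\kappa=\mu/\delta$, and write $[z]_\kappa=\min(|z|,\kappa)$ entrywise. This appendix is deterministic and assumes the following two conditions, which are proved in Appendix~\ref{s:B}. Neither involves $h_\sharp$, $e$, $d$, $p$ or $\rho$.

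\begin{cond}[Isometry at the true message]\label{c:true}
For all $u\in U$, we have $\|uv_\sharp\|\le(1+\delta)\|u\|$ and $\|u[v_\sharp]_1\|\ge\frac34\|u\|$.
\end{cond}

\begin{cond}[Clipped isometry]\label{c:clip}
For all $u\in U$ with $\|u\|\le1$ and all $m\in\CC^N$,
\[
\Big|\,\|[u]_\kappa v_m\|-\|[u]_\kappa\|\,\|m\|_2\Big|\le\delta\|m\|_2 .
\]
\end{cond}

Clipping does not change $|u_\sharp|$. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{e:basic}
\big|\|u_\sharp v_m\|-\|m\|_2\big|\le\delta\|m\|_2,\qquad |\ip{u_\sharp v_\sharp}{u_hv_m}|\le\|u_hv_\sharp\|\,\|u_\sharp v_m\|\le(1+\delta)^2\|hm^*\|_F .
\end{equation}
The next lemma controls a cross term with no assumption on the coherence of $a$.

\begin{lemm}\label{le:cross}
If $a\in U$, $\|m\|_2=1$ and $q\perp m$, then $|\ip{u_\sharp v_q}{av_m}|\le12\delta\|q\|_2(\|a\|+\|av_m\|)$.
\end{lemm}

\begin{proof}
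We may assume $\|a\|=\|q\|_2=1$. For $\omega\in\{\pm1,\pm\mathrm i\}$, put $a_\omega=(a+\omega u_\sharp)/2$. Then $\|a_\omega\|\le1$ and $\bar u_\sharp a=\sum_\omega\omega|a_\omega|^2$. Let $\psi=\sum_\omega\omega[a_\omega]_\kappa^2$. By Condition~\ref{c:clip}, each Hermitian form $x\mapsto\|[a_\omega]_\kappa v_x\|^2-\|[a_\omega]_\kappa\|^2\|x\|_2^2$ has norm at most $3\delta$. Since $q\perp m$, it follows that $|\ip{v_q}{\psi v_m}|\le12\delta$.

The remainder $\bar u_\sharp a-\psi=\sum_\omega\omega(|a_\omega|^2-\kappa^2)_+$ vanishes where $|a|\le\kappa$. Since $t\mapsto(t-\kappa^2)_+$ is 1-Lipschitz, its real and imaginary parts are bounded in modulus by those of $\bar u_\sharp a$. Where $|a|>\kappa$ we have $|u_\sharp|\le\delta[a]_\kappa$. So the remainder contributes at most $\delta\|[a]_\kappa v_q\|\,\|av_m\|\le2\delta\|av_m\|$.
\end{proof}

Now fix $X\in\M$ and $\rho\ge\rho_0$. Choose the representation $X=hm^*$ with $\|m\|_2=1$ and $\beta:=m^*m_\sharp\in[0,1]$, and define
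\[
q=m_\sharp-\beta m,\quad \theta=\|q\|_2,\quad s=\|X\|_F,\quad u=u_h,\quad a=u-\beta u_\sharp,\quad v=v_m,\quad w=v_q .
\]
Then $q\perp m$, $\beta^2+\theta^2=1$, $v_\sharp=\beta v+w$, and
\begin{equation}\label{e:decomp}
\|X-X_\sharp\|_F^2=\|a\|^2+\theta^2,\qquad r:=uv-u_\sharp v_\sharp=av-u_\sharp w .
\end{equation}
For the penalty, put
\[
\kappa_0=\sqrt8\,d\mu\in[2\mu,4\mu],\qquad t_l=|u_l|^2/\kappa_0^2,\qquad \Pi=\rho\sum_lt_lG_0'(t_l).
\]
Note that $\rho_0=\kappa_0^2/L$ and $G(X)\le\Pi$. Let $F(X)=\|r\|^2+G(X)$ be the noiseless cost, so that
\[
\tilde f(X)=F(X)-2\re\mathrm{tr}\big(\A^*(e)^*(X-X_\sharp)\big)+\|e\|_2^2 .
\]
Writing $\gamma=\gamma(X)$, we obtain
\begin{equation}\label{e:DF}
|\mathrm DF[\zeta]|\le\gamma\|\zeta\|_g\qquad\text{whenever }\zeta_h=0\text{ or }\zeta_m=0 .
\end{equation}

The next lemma shows that the penalty makes up for the missing lower isometry bound.

\begin{lemm}\label{le:lower}
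We have $\frac12\|a\|\le\|av\|+\sqrt\Pi+4\delta\theta$.
\end{lemm}

\begin{proof}
Let $\sigma=\|(|a|-\kappa)_+\|$. If $|a_l|>\kappa$, then $|u_l|\ge|a_l|-\mu\ge6\mu$, so $t_l>2$ and $G_0'(t_l)\ge1$. Hence $\sigma^2\le L^{-1}\sum_l|u_l|^2G_0'(t_l)\le\Pi$. There are three cases.

If $\|a\|\ge1$, Condition~\ref{c:clip} for $a/\|a\|$ gives $\|av\|\ge\|[a]_{\kappa\|a\|}\|-\delta\|a\|\ge(1-\delta)\|a\|-\sigma$.

If $\|a\|<1$ and $\theta\ge1/4$, it gives $\|av\|\ge\|[a]_\kappa\|-\delta\ge\|a\|-\sigma-4\delta\theta$.

If $\|a\|<1$ and $\theta<1/4$, we use $\beta v=v_\sharp-w$ and both conditions:
\[
\|av\|\ge\|[a]_\kappa[v_\sharp]_1\|-\|[a]_\kappa w\|\ge\tfrac34\|a\|-\sigma-(\|a\|+\delta)\theta\ge\tfrac12\|a\|-\sigma-\delta\theta .\qedhere
\]
\end{proof}

\begin{lemm}[First-order alternative]\label{le:alt}
There is an absolute constant $c_1\ge1$ such that:
\begin{enumerate}
\item[(i)] if $\gamma\ge\delta\theta$, then $\|X-X_\sharp\|_F^2+F(X)\le c_1\gamma^2/\delta^2$;
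\item[(ii)] if $\gamma<\delta\theta$, then $\max(s,\beta,\|av\|)\le c_1\delta$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $\varepsilon=\gamma+\delta\theta$. First take the direction $(h-\beta h_\sharp,0)$, whose norm is $\|a\|$. If $t_l>1$, then $|u_l|\ge2\mu$, so $\re(\bar u_la_l)\ge|u_l|^2/2$. The derivative of $G$ is therefore at least $\Pi$. The derivative of $\|r\|^2$ is $2\re\ip{r}{av}$. By~\eqref{e:decomp}, \eqref{e:DF} and Lemma~\ref{le:cross},
\[
2\|av\|^2+\Pi\le\gamma\|a\|+24\delta\theta(\|a\|+\|av\|).
\]
Thus $A=\|av\|+\sqrt\Pi$ satisfies $A^2\le48\varepsilon(\|a\|+A)$. Lemma~\ref{le:lower} gives $\|a\|\le2A+8\varepsilon$, so $A^2\le144\varepsilon A+384\varepsilon^2$ and $A\le147\varepsilon$. Consequently
\begin{equation}\label{e:a}
\|a\|+\|av\|+\sqrt\Pi\le450\varepsilon .
\end{equation}

Next take the direction $(0,q)$, whose norm is $s\theta$. The derivative of $G$ vanishes because $q\perp m$, so $2|\re\ip{r}{uw}|\le\gamma s\theta$. Expanding $r=av-u_\sharp w$ and $uw=\beta u_\sharp w+aw$ yields
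\[
\beta\|u_\sharp w\|^2\le\tfrac12\gamma s\theta+\|u_\sharp w\|(\|av\|+\|aw\|)+\|av\|\,\|aw\| .
\]
Here $\|aw\|\le\|av_\sharp\|+\|av\|\le900\varepsilon$ and $s\le1+450\varepsilon$. By~\eqref{e:basic},
\begin{equation}\label{e:beta}
\beta\theta^2\le c\,\varepsilon(\theta+\varepsilon).
\end{equation}

In case (i) we have $\varepsilon\le2\gamma$ and $\theta\le\gamma/\delta$. The claim follows from~\eqref{e:decomp}, \eqref{e:a} and $F(X)\le(\|av\|+2\theta)^2+\Pi$. In case (ii) we have $\theta>0$ and $\varepsilon\le2\delta\theta$. Then~\eqref{e:beta} gives $\beta\le c\delta$, and the claim follows from~\eqref{e:a} and $s\le\beta+\|a\|$.
\end{proof}

\begin{lemm}[Negative curvature]\label{le:curv}
Suppose $\gamma\le\delta$ and $\max(s,\beta,\|av\|)\le1/100$. Suppose that some $\tilde u=u_{\tilde h}\in U$ satisfies $\|\tilde u-u_\sharp\|\le1/100$, $\|\tilde u-u_\sharp\|_\infty\le\kappa$, and
\begin{equation}\label{e:active}
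\frac{\rho}{\rho_0}\,|\tilde u_l|^2\le1000\mu^2\qquad\text{whenever }t_l\ge1 .
\end{equation}
Then~\eqref{e:curv} holds for some horizontal unit vector $\eta$.
\end{lemm}

\begin{proof}
Along $(h,0)$, the derivative of $F$ is $2\|uv\|^2+2\Pi-2\re\ip{u_\sharp v_\sharp}{uv}$. By~\eqref{e:basic} and~\eqref{e:DF},
\begin{equation}\label{e:radial}
\|uv\|^2+\Pi\le1.01\,s .
\end{equation}
Let $\zeta=(\tilde h,q/s)$, so that $\|\zeta\|_g^2\le2.1$. We bound from above the coefficient of $\tau^2$ in the expansion of $\tilde f((h+\tau\zeta_h)(m+\tau\zeta_m)^*)$, up to $o(\tau^2)$.

\emph{The data term} contributes $\|\tilde uv+uw/s\|^2+2\re\ip{r}{\tilde uw}/s$. Condition~\ref{c:clip} bounds both $\|(\tilde u-u_\sharp)v\|$ and $\|(\tilde u-u_\sharp)w\|$ by $0.011$. Also $\|u_\sharp v\|\le1.001$ and $0.998\le\|u_\sharp w\|\le1.001$. Since $r=av-u_\sharp w$, we get $\re\ip{r}{\tilde uw}\le-0.97$. Moreover, $\|uw\|\le\|uv_\sharp\|+\beta\|uv\|\le1.001s+0.011\sqrt s$, so
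\[
\|\tilde uv+uw/s\|^2\le(2.02+0.011/\sqrt s)^2\le0.05/s .
\]
The contribution is thus at most $-1.89/s$.

\emph{The noise} contributes at most $2\|\A^*(e)\|_2\|\tilde h\|_2/s\le0.002/s$.

\emph{The penalty} has the arguments $|u_l+\tau\tilde u_l|^2(1+\tau^2\theta^2/s^2)/\kappa_0^2$. It contributes at most $\Pi/s^2+Q$, where
\[
Q=\rho\sum_{l:\,t_l\ge1}\big(2t_lG_0''(t_l)+G_0'(t_l)\big)\frac{|\tilde u_l|^2}{\kappa_0^2}.
\]
For $p\in\{2,3\}$ we have $G_0''\le3+G_0'$, so the bracket is at most $6t_l+3t_lG_0'(t_l)$. Since $\rho_0\sum_lt_l=s^2$, condition~\eqref{e:active} gives $Q\le250(6s^2+3\Pi)$. By~\eqref{e:radial}, $Q\le8\le0.08/s$ and $\Pi/s^2\le1.01/s$.

The three contributions sum to at most $-0.79/s$. Let $\eta$ be the projection~\eqref{e:proj} of $\zeta$, for which $|\Lambda|\le0.505/s$. Then
\[
R_X(\tau\eta)=(h+\tau\zeta_h)(m+\tau\zeta_m)^*+\tau^2(\xi_hm^*+h\xi_m^*),\qquad \xi=(-\Lambda\eta_h,\ \bar\Lambda\zeta_m),
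\]
and $\|\xi\|_g\le1/s$. As $\tilde f$ is $C^1$ on $\CC^{K\times N}$, passing from $\zeta$ to $\eta$ changes the coefficient by at most $\delta/s$. The coefficient remains below $-0.78/s$, so $\eta\ne0$. Since $\|\eta\|_g^2\le2.1$ and $0.78/2.1>1/3$, the normalized vector satisfies~\eqref{e:curv}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{th:main}}]
Fix $\delta=10^{-3}/c_1$. For large $c_0$, Lemma~\ref{le:prob} below gives both conditions with the stated probability. Case~(i) of Lemma~\ref{le:alt} gives~\eqref{e:error}. A point that violates~\eqref{e:error} is therefore in case~(ii), so $\gamma\le\delta$ and $\max(s,\beta,\|av\|)\le1/100$. This proves~(a). If $\rho\le1000\rho_0$, then Lemma~\ref{le:curv} applies with $\tilde u=u_\sharp$, which proves~(b).
\end{proof}

\section{Proofs of the Conditions, Theorem~\ref{th:stiff} and Corollary~\ref{co:descent}}\label{s:B}

\begin{lemm}\label{le:prob}
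If $L\ge c\,\delta^{-4}(\phi K\log(2K)+\mu^2N\log(1/\delta))$, then Conditions~\ref{c:true} and~\ref{c:clip} hold with probability at least $1-\exp(-\delta^2L/(10\phi K))-\exp(-\delta^4L/(128\mu^2))$.
\end{lemm}

\begin{proof}
Put $\lambda=\phi K/L$. Let $\xi_l$ be independent, real and centered, with $\EE|\xi_l|^j\le j!$ for $j\ge2$. Then $\EE(\pm\xi_lb_lb_l^*)^j\preceq j!\,\lambda^{j-1}b_lb_l^*$, and $\sum_lb_lb_l^*=I$. The matrix Bernstein inequality~\cite[Theorem~6.2]{Tropp} gives
\begin{equation}\label{e:bern}
\mathbb P\Big(\Big\|\sum_l\xi_lb_lb_l^*\Big\|_2\ge t\Big)\le2K\exp\left(-\frac{t^2}{2\lambda(2+t)}\right).
\end{equation}
The variables $|(v_\sharp)_l|^2$ are independent standard exponentials, and $\EE\min(|(v_\sharp)_l|^2,1)>0.63$. Apply~\eqref{e:bern} with $t=\delta$ to the centered versions of $|(v_\sharp)_l|^2$ and $\min(|(v_\sharp)_l|^2,1)$. Condition~\ref{c:true} follows, except with probability $4K\exp(-\delta^2/(5\lambda))\le\exp(-\delta^2/(10\lambda))$.

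For Condition~\ref{c:clip}, let $z$ be a standard complex Gaussian vector in $\CC^L$, and put
\[
Z(z)=\sup_u\big|\|[u]_\kappa z\|-\|[u]_\kappa\|\big| .
\]
All suprema are over $u\in U$ with $\|u\|\le1$. With independent random signs $\epsilon_l$,
\begin{align*}
\EE Z^2&\le\EE\sup_u\Big|\frac1L\sum_l(|z_l|^2-1)\min(|u_l|^2,\kappa^2)\Big|
\le2\,\EE\sup_u\Big|\frac1L\sum_l\epsilon_l\min(|z_lu_l|^2,\kappa^2|z_l|^2)\Big|\\
&\le4\,\EE\sup_u\Big|\frac1L\sum_l\epsilon_l|z_lu_l|^2\Big|=4\,\EE\Big\|\sum_l\epsilon_l|z_l|^2b_lb_l^*\Big\|_2\le c\sqrt{\lambda\log(2K)} .
\end{align*}
The second step is symmetrization. The third is the contraction principle~\cite[Theorem~4.12]{LT}, applied conditionally on $z$ to the 1-Lipschitz maps $t\mapsto\min(t,\kappa^2|z_l|^2)$, which vanish at $0$. The last follows by integrating~\eqref{e:bern}. Hence $\EE Z\le\delta/8$.

Because of the clipping, $Z$ is $(\kappa/\sqrt L)$-Lipschitz for the Euclidean norm. Gaussian concentration gives $\mathbb P(Z>\delta/4)\le\exp(-\delta^4L/(64\mu^2))$. Take a $(\delta/8)$-net of the unit sphere of $\CC^N$ with at most $(17/\delta)^{2N}$ points. Except with probability $\exp(-\delta^4L/(128\mu^2))$, we have $Z(v_m)\le\delta/4$ for all $m$ in the net. For each $u$, the seminorm $m\mapsto\|[u]_\kappa v_m\|$ is then at most $5/4$ on the net, and hence at most $2$ on the sphere. Moving to the nearest net point changes it by at most $\delta/4$. This proves the condition.
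\end{proof}

For large $\rho$, condition~\eqref{e:active} calls for an approximation of $u_\sharp$ that nearly vanishes where the penalty is active. In the Fourier model it can be built with a polynomial cutoff.

\begin{proof}[\textbf{Proof of Theorem~\ref{th:stiff}}]
Let $k=\lceil2\log_2L\rceil$ and $\delta=10^{-4}/(c_1k)$. By Lemma~\ref{le:prob}, both conditions hold with probability at least $1-1/L$. At a critical point $\gamma=2\|\A^*(e)\|_2$, so case~(i) of Lemma~\ref{le:alt} gives the error bound. In case~(ii) we have $s\le10^{-4}/k$, and it remains to find the vector $\tilde u$ of Lemma~\ref{le:curv}. Let $I=\{l:t_l\ge1\}$. If $I$ is empty, take $\tilde u=u_\sharp$.

Otherwise, view the indices as equispaced points on a circle of length one, and elements of $U$ as trigonometric polynomials with frequencies in $[0,K-1]$. For these polynomials, $\|\cdot\|$ is the $L^2$ norm on the circle. The large sieve inequality~\cite{Mon} says that the sum of $|u|^2$ over any $(1/K)$-separated set is at most $2K\|u\|^2$. A maximal such subset of $I$ therefore has at most $Ks^2/\mu^2$ points. In particular $K\ge s^{-2}\ge100k$, so $D=\lfloor K/(4k)\rfloor\ge K/(5k)$. The $(2/D)$-neighborhood $I^+$ of $I$ has measure
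\[
|I^+|\le\frac{Ks^2}{\mu^2}\cdot\frac6D\le\frac{30ks^2}{\mu^2}.
\]

Let $\Phi_D$ be the Fej\'er kernel of degree $D-1$. Since $\Phi_D(x)\le1/(4Dx^2)$, at least $3/4$ of its mass lies within $2/D$ of the origin. Hence $P=\frac34\Phi_D*1_{I^+}$ satisfies $0\le P\le3/4$ everywhere and $P\ge1/2$ on $I$. By the Fej\'er--Riesz theorem, there is a polynomial $\psi$ of degree less than $D$, with no zeros in the closed unit disc, such that $|\psi|^2=1-P$ on the unit circle and $\psi(0)>0$. By the mean value property,
\[
\log\psi(0)=\frac12\int\log(1-P)\ge-\int P\ge-|I^+| .
\]
The polynomial $\chi=\psi^k$ has degree at most $K/4$. It satisfies $|\chi|\le1$ on the circle, $|\chi|\le1/L$ on $I$, and
\[
\|1-\chi\|^2\le2-2\psi(0)^k\le2k|I^+|\le60k^2s^2/\mu^2 .
\]

Multiplication by $\chi$ raises frequencies, so we first split $u_\sharp$. With $j=\lfloor K/3\rfloor$, let $u^-$ be the normalized discrete convolution of $u_\sharp$ with the de la Vall\'ee Poussin kernel $2\Phi_{2j}-\Phi_j$, and let $u^+=u_\sharp-u^-$. Since $L\ge2K$, there is no aliasing. Thus $u^-$ has frequencies in $[0,2j-1]$ and $u^+$ has frequencies in $[j+1,K-1]$. On the grid, $|u^-|\le3\mu$ and $|u^+|\le4\mu$. It follows that
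\[
\tilde u=\chi u^-+\bar\chi u^+\in U,\qquad |\tilde u-u_\sharp|\le7\mu|1-\chi|,\qquad |\tilde u|\le7\mu|\chi| .
\]
Hence $\|\tilde u-u_\sharp\|\le55ks\le1/100$ and $\|\tilde u-u_\sharp\|_\infty\le14\mu\le\kappa$. Finally, \eqref{e:active} holds because $\rho/\rho_0\le L^2/8$ and $|\tilde u|\le7\mu/L$ on $I$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{co:descent}}]
The function $G$ is coercive and $\tilde f(0)=\|y\|_2^2>\nu$, so $\Sigma$ has compact closure in $\M$. The gradient is Lipschitz near this closure. For all sufficiently small $\alpha$, the iteration therefore maps $\Sigma$ into itself, and
\begin{equation}\label{e:descent}
\tilde f(X_{k+1})\le\tilde f(X_k)-\frac\alpha2\|\grad\tilde f(X_k)\|_g^2 .
\end{equation}

(a) By~\eqref{e:basic}, $|\|y\|_2-1|\le\delta$, and $\tilde f(X)\ge\|y\|_2^2-2.02\|X\|_F>0.9\|y\|_2^2$ whenever $\|X\|_F\le1/100$. So~\eqref{e:error} holds at every iterate. Together with~\eqref{e:descent}, it gives
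\[
\tilde f(X_k)\le\left(1-\frac{\alpha}{2c_0}\right)^k\tilde f(X_0),\qquad \|X_k-X_\sharp\|_F^2\le\frac{2c_0}{\alpha}\tilde f(X_k).
\]

(b) We use two standard results. First, by~\cite[Theorem~2.9]{ABS}, a bounded sequence converges to a critical point of a semialgebraic function, continuous on its closed domain, if each step decreases the function by a fixed multiple of the squared step length and the next (sub)gradient is bounded by a fixed multiple of the step length. These hypotheses hold for $\tilde f$ on the matrices of rank at most one. Indeed, we have~\eqref{e:descent}, the gradient is Lipschitz, and $\|X_{k+1}-X_k\|_F$ is comparable to $\alpha\|\grad\tilde f(X_k)\|_g$. By Theorem~\ref{th:main}, the limit is $X_\sharp$ or a strict saddle.

Second, by~\cite[Theorem~2]{Lee}, if a $C^1$ self-map of a manifold has an everywhere invertible differential, then only a null set of orbits converges to fixed points where the differential has an eigenvalue of modulus above one. For $p=3$ and small $\alpha$, the iteration map is $C^1$-close to the identity on $\Sigma$. Its differential at a critical point is $I-\alpha\,\mathrm{Hess}\,\tilde f$, which has such an eigenvalue at every strict saddle. Almost every orbit therefore converges to $X_\sharp$, and the rate in~(a) applies once $\tilde f(X_k)<0.9\|y\|_2^2$.
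\end{proof}

\end{document}
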